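\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Mirror symmetry for torus knots by sewing]
{Mirror symmetry for torus knots by sewing two pairs of pants}
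\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang and Zong proved that topological recursion on the
Brini--Eynard--Mari\~no curve computes the open Gromov--Witten invariants
attached to a torus knot in the resolved conifold. We give a short proof of
their theorem. It reads the localization formula as a rule for sewing two pairs
of pants, and concludes by uniqueness for the loop equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large $N$ duality predicts that the Chern--Simons invariants of a knot in $S^3$
\cite{Wi} count bordered holomorphic curves in the resolved conifold
$\cX=\cO_{\bP^1}(-1)\oplus\cO_{\bP^1}(-1)$ \cite{GV,OV}. For the torus knot
with coprime positive parameters $(P,Q)$, Diaconescu--Shende--Vafa \cite{DSV}
constructed the Lagrangian boundary condition $L_{P,Q}\subset\cX$ and defined
its open Gromov--Witten invariants by localization. Let
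$F_{g,n}(\tau_1;X_1,\dots,X_n)$ be their generating function in genus $g$ with
$n$ boundary circles (Section \ref{sec:open}).

The mirror proposed by Brini--Eynard--Mari\~no \cite{BEM} is the curve
\[
C_q=\{1+U+V+qUV=0\},\qquad\text{with the function } X=U^QV^P.
\]
Topological recursion \cite{EO07} attaches forms $\omega_{g,n}$ to these data.
Integrating them from $(U,V)=(0,-1)$ in the coordinate $\eta=X^{1/Q}$ gives
power series $W_{g,n}(\eta_1,\dots,\eta_n,q)$ (Section \ref{sec:recursion}).
Let $\fh$ be the projection onto the monomials in which the exponent of every
$\eta_i$ is a multiple of $Q$.

\begin{theorem*}[Fang--Zong \cite{FZ}]
Put $\tau_1=\log q$ and $X_i=\eta_i^Q$. For all $g\ge0$ and $n\ge1$,
\[
F_{g,n}=(-1)^{g-1+n}Q^n\,\fh\cdot W_{g,n}.
\]
\end{theorem*}

The proof in \cite{FZ} expands the two sides by the graph sum formulas of
Givental \cite{Gi} and of \cite{DOSS}. It takes the equality of the two
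$R$-matrices from the proof of the remodeling conjecture \cite{FLZ}, and matches
the leaves by the genus zero mirror theorem. The generalizations
\cite{YZ,FLYZ25,FLYZ26} follow the same strategy. For the colored HOMFLY-PT
polynomials of torus knots, in place of Gromov--Witten invariants, topological
recursion has several proofs \cite{BEO,DKPSS,BDKS,ABDKS}; see \cite{HS} for an
account of them.

The proof below rests on three observations. For small $q$ the curve $C_q$
consists of two pairs of pants joined by a neck $tt'=q$. The localization
formula on $\cX$ is the rule for sewing differentials across this neck. Sewing
takes place far from the ramification points, so it preserves the loop
equations. The two sides of the theorem therefore solve the same equations, and
the solution is unique because $\bP^1$ has no holomorphic $1$-forms.

We quote three results: virtual localization \cite{GP}, the cut-and-join
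equation for Hodge integrals \cite{LLZ}, and the fact that topological recursion
implies the loop equations \cite{EO07,BS}. We use no quantum cohomology,
$R$-matrix, oscillatory integral or mirror theorem, and no known case of the
remodeling conjecture. The disk and the annulus are proved together with the
stable cases.

The closest earlier argument is Eynard--Orantin's proof of the remodeling
conjecture \cite{EO15}. It uses the same localization graphs and the same atlas
of pants and cylinders. It then converts $\omega_{g,n}$ into intersection
numbers, resums the graphs, and compares their weights by a tropical limit and
special geometry. Propositions \ref{prop:unique} and \ref{prop:sewn} replace
these steps. Pants decompositions of mirror curves also appear in
\cite{ADKMV,BSu}, and sewing is applied to topological recursion near a conifold
point in \cite{FCCZ}. The idea of imposing the loop equations on a fixed circle
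while the ramification point moves is due to Kontsevich--Soibelman \cite{KS}.
Proposition \ref{prop:vertex} is a form of the theorem of Chen \cite{Ch} and
Zhou \cite{Zh} on $\bC^3$. We prove it by the known method of symmetrizing the
cut-and-join equation \cite{EMS,DKOSS}.

\begin{remark}
We use the standard recursion kernel \eqref{eqn:TR}, for which the sign in the
theorem is the one stated in \cite{FZ}. The kernel displayed in
\cite[\S4.3]{FZ} has an extra minus sign. Taken literally, it multiplies
$W_{g,n}$ by $(-1)^n$ when $2g-2+n>0$, and the sign in the theorem becomes
$(-1)^{g-1}$ in that range. Our $W_{0,2}$ is the usual regularized integral of
$\omega_{0,2}$. This is the function used in the proof of the annulus case in
\cite[\S5.4]{FZ}, although a different integrand is displayed in
\cite[\S4.3]{FZ}.
\end{remark}

\subsection*{Outline}
Section \ref{sec:A} defines $F_{g,n}$ and states the two geometric inputs.
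Section \ref{sec:B} characterizes $\omega_{g,n}$ by three conditions. Section
\ref{sec:vertex} packages Hodge integrals as forms on one pair of pants. Section
\ref{sec:mirror} sews two copies, checks the three conditions, and deduces the
theorem.

\section{The A-model: Gromov--Witten theory of the resolved conifold}
\label{sec:A}

Throughout we put $f=P/Q$ and $\nu=1+f$. For positive integers $w$ and $m$, let
\[
c_w=\frac{(-1)^{w-1}}{w!}\prod_{j=1}^{w-1}(j+fw),\qquad
b_m=\frac{(-1)^{m-1}}{\nu\,m!}\prod_{j=1}^{m-1}\Bigl(j-\frac{fm}{\nu}\Bigr).
\]
The factor with $j=m-w$ shows that
\begin{equation}\label{eqn:resonance}
b_m=0\quad\text{if } m=\nu w \text{ for a positive integer } w.
\end{equation}

\subsection{Open invariants of $L_{P,Q}$}\label{sec:open}

The Lagrangian $L_{P,Q}$ is preserved by the circle in a torus $T=\bC^*$ that
acts on $\cX$ with two fixed points $\fp_0,\fp_1$. The tangent weights at
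$\fp_0$ are $Q\sv$, $P\sv$ and $-(P+Q)\sv$, the last one along the zero section.
Those at $\fp_1$ are their negatives. Let
\[
G_{g,d}(\sv;z_1,\dots,z_n)=\int_{[\Mbar_{g,n}(\cX,d)^T]^{\vir}}
\frac{1}{e_T(N^{\vir})}\prod_{i=1}^n\frac{\ev_i^*[\fp_0]}{z_i-\psi_i}.
\]
This is a rational function, homogeneous of degree $n$. Unstable integrals are
given by the usual conventions
$\int_{\Mbar_{0,1}}(z-\psi)^{-1}=z$ and
$\int_{\Mbar_{0,2}}\prod_i(z_i-\psi_i)^{-1}=(z_1+z_2)^{-1}$.

The open potential, as defined by localization in \cite{DSV} and
\cite[\S3.9]{FZ} and evaluated at $\sv=1$, is
\begin{equation}\label{eqn:F}
F_{g,n}=\sum_{d\ge0}\ \sum_{\mu_1,\dots,\mu_n\ge1}e^{d\tau_1}\,
G_{g,d}\Bigl(1;\frac1{\mu_1},\dots,\frac1{\mu_n}\Bigr)
\prod_{i=1}^nD(\mu_i)X_i^{\mu_i},
\end{equation}
where the disk factor is
\begin{equation}\label{eqn:disk}
D(\mu)=\frac{(-1)^{(P+Q)\mu-1}}{(Q\mu)!}\prod_{j=1}^{Q\mu-1}(P\mu+j)
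=(-1)^{P\mu}c_{Q\mu}.
\end{equation}
We have summed the divisor insertions of \cite{FZ} to $e^{d\tau_1}$. The divisor
equation has no correction terms here, because the inserted class restricts to
zero at $\fp_0$.

\subsection{The localization graph sum}

Let $\Lambda_g^\vee(u)=u^g-\lambda_1u^{g-1}+\dots+(-1)^g\lambda_g$ and
$\Lambda_g=\Lambda_g^\vee(1)\Lambda_g^\vee(f)\Lambda_g^\vee(-\nu)$, and put
\[
\cV_g(z_1,\dots,z_n)=(-1)^g(f\nu)^{n-1}
\int_{\Mbar_{g,n}}\frac{\Lambda_g}{\prod_i(z_i-\psi_i)}.
\]
A \emph{graph of type $(g,n)$} is a connected graph $\Gamma$ with $n$ numbered
legs and the following labels. Each vertex $v$ has a color $0$ or $1$ and a genus
$g_v\ge0$. Each edge $e$ joins vertices of different colors and has a degree
$m_e\ge1$. We require $g=h^1(\Gamma)+\sum_vg_v$. Let $n_v$ be the number of legs
and edges at $v$. There are finitely many graphs of a given type and total
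degree.

\begin{proposition}\label{prop:loc}
We have
\begin{equation}\label{eqn:loc}
(-1)^{g-1+n}\sum_{d\ge0}q^dG_{g,d}(Q^{-1};z_1,\dots,z_n)
=\sum_\Gamma\frac{\prod_e(-m_eq^{m_e}b_{m_e}^2)}{|\Aut\Gamma|}
\prod_v\cV_{g_v}(z_v).
\end{equation}
The sum runs over the graphs of type $(g,n)$ with all legs at vertices of color
$0$. The list $z_v$ contains $z_i$ for each leg $i$ at $v$, and $-\nu/m_e$ for
each edge $e$ at $v$.
\end{proposition}

\begin{proof}
For $\sv=Q^{-1}$ the weights at $\fp_0$ are $1,f,-\nu$. The virtual localization
formula \cite{GP} (see \cite{LS} for noncompact targets) expresses $G_{g,d}$ as a
sum over these graphs. Each contributes $1/|\Aut\Gamma|$ times a product of edge
and vertex factors. The factor of an edge of degree $m$ is
\[
\frac1m\cdot
\frac{\prod_{j=1}^{m-1}(1-j\nu/m)(f-j\nu/m)}{(-1)^m\,m!^2\,(\nu/m)^{2m}}
=-mb_m^2 .
\]
Indeed $\prod_j(f-j\nu/m)=m\cdot m!\,(\nu/m)^mb_m$, and the substitution
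$j\mapsto m-j$ shows that $\prod_j(1-j\nu/m)$ is $(-1)^{m-1}$ times this.

The factor of a vertex of color $0$ is
\[
(-f\nu)^{n_v-1}\int_{\Mbar_{g_v,n_v}}
\frac{\Lambda_{g_v}}{\prod_i(z_{v,i}-\psi_i)}
=(-1)^{g_v-1+n_v}\cV_{g_v}(z_v).
\]
It is homogeneous of degree $n_v$ in the weights and $z_v$, so a vertex of color
$1$ has an extra sign $(-1)^{n_v}$. If there are $r$ edges, the extra signs
multiply to $(-1)^r$. Finally $\sum_v(g_v-1+n_v)=g-1+n+r$.
\end{proof}

At $z_i=1/w_i$, with $w_i$ positive integers, the only denominators in
\eqref{eqn:loc} that can vanish are $z_i-\nu/m_e$. By \eqref{eqn:resonance} the
graphs where this happens contribute identically zero. Hence $G_{g,d}$ is regular
at these points, and by homogeneity \eqref{eqn:F} is well defined.

\subsection{The cut-and-join equation}

Here $f$ is a variable. Put
\[
H_g(w_1,\dots,w_n)=c_{w_1}\cdots c_{w_n}\cV_g(1/w_1,\dots,1/w_n).
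\]
Hats denote omitted indices, and terms of genus $-1$ are zero.

\begin{theorem}[{Liu--Liu--Zhou \cite[Theorem 2]{LLZ}}]\label{thm:cj}
\begin{align*}
-2\frac{\partial H_g(w)}{\partial f}
={}&\sum_{i=1}^n\sum_{\substack{k+l=w_i\\k,l\ge1}}kl
\Bigl(H_{g-1}(k,l,w_{\hat\imath})
+\sum_{\substack{g_1+g_2=g\\I\sqcup J=\hat\imath}}
H_{g_1}(k,w_I)H_{g_2}(l,w_J)\Bigr)\\
&+\sum_{i\ne j}(w_i+w_j)\,H_g(w_i+w_j,w_{\hat\imath\hat\jmath}).
\end{align*}
\end{theorem}

The equation in \cite{LLZ} is written for the generating function of
\[
\mathcal C_{g,w}(f)=(-1)^{g-1}(-\sqrt{-1})^{|w|+n}H_g(w)/|\Aut w|.
\]

\section{The B-model: the spectral curve and its neck}\label{sec:B}

\subsection{The mirror curve}

Let $q\ne0$ be small. Since $V=-(1+U)/(1+qU)$, the function $U$ is a coordinate
on the compactification $\overline C_q=\bP^1$. Put $x=\log U+f\log(-V)$, so that
\[
dx=\frac1Q\frac{dX}{X}=\frac{(1+U)(1+qU)+f(1-q)U}{U(1+U)(1+qU)}\,dU .
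\]
The involution $\iota(U,V)=(1/(qU),1/(qV))$ changes the sign of $dx$ and
exchanges its two zeros $P_0,P_1$. As $q\to0$ we have $U(P_0)\to a$, where
\[
a=-1/\nu\in(-1,0).
\]
We call the annulus $1<|U|<1/|q|$ the \emph{neck}. Using the power series of the
logarithm, define
\begin{align*}
y&=\log\frac{1+U}{1+qU}, & s&=Ue^{fy} &&\text{on } |U|<1,\\
y&=\frac1\nu\log\frac{1+1/U}{1+qU}, & t&=U^{-1}e^{-fy} &&\text{on the neck}.
\end{align*}
Then $s=e^x$ and $t=e^{-x/\nu}$, and $X=(-1)^Ps^Q$. On the neck,
\begin{equation}\label{eqn:plumb}
y\circ\iota=-y,\qquad t\circ\iota=q/t .
\end{equation}
We define $y$ on $|U|>1/|q|$ by the first of these equations, and put
\[
\omega_{0,1}=y\,dx,\qquad \omega_{0,2}=\frac{dU_1\,dU_2}{(U_1-U_2)^2}.
\]
Both forms are invariant under $\iota$.

\subsection{Topological recursion and the loop equations}\label{sec:recursion}

For $p$ near a zero of $dx$, let $\bar p$ be the other nearby point with the same
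value of $x$. We omit the index $n$ of a form when its arguments are displayed.
For $2g-2+n>0$ and $I=(p_2,\dots,p_n)$, the recursion is
\begin{multline}\label{eqn:TR}
\omega_g(p_1,I)=\sum_{\alpha=0}^1\Res_{p=P_\alpha}
\frac{\int_{\bar p}^{p}\omega_{0,2}(p_1,\cdot)}
{2(\omega_{0,1}(p)-\omega_{0,1}(\bar p))}\\
\cdot\Bigl(\omega_{g-1}(p,\bar p,I)
+\sideset{}{'}\sum\omega_{g_1}(p,I_1)\,\omega_{g_2}(\bar p,I_2)\Bigr).
\end{multline}
Here and below such sums run over $g_1+g_2=g$ and $I_1\sqcup I_2=I$. The prime
omits the terms containing $\omega_{0,1}$.

In \cite{FZ} the role of $\omega_{0,1}$ is played by $\log Y\,dX/X$, where
$Y=U^\gamma V^\delta$ and $Q\delta-P\gamma=1$. This form equals
$(\log V+\gamma\log X)\,dx$. Near $P_\alpha$ it differs from $y\,dx$ by a function
of $x$ times $dx$, so it gives the same recursion.

The B-model potentials are the integrals from $U=0$
\[
W_{g,n}=\int_0^{\eta_1}\!\!\cdots\int_0^{\eta_n}
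\Bigl(\omega_{g,n}
-\delta_{g,0}\delta_{n,2}\frac{d\eta_1\,d\eta_2}{(\eta_1-\eta_2)^2}\Bigr).
\]
The coordinate $\eta$ is a constant multiple of $s$. For $w_i\ge1$ we have
\begin{equation}\label{eqn:Wcoeff}
[s_1^{w_1}\cdots s_n^{w_n}]\,W_{g,n}
=\Bigl(\prod_{i=1}^n\frac1{w_i}\Res_{s_i=0}s_i^{-w_i}\Bigr)\omega_{g,n},
\end{equation}
because the subtracted term has zero iterated residue.

For any family of forms $\Omega=(\Omega_{g,n})$, put
\begin{align*}
\cL_g[\Omega](p;I)&=\frac{\Omega_g(p,I)+\Omega_g(\bar p,I)}{dx(p)},\\
\cQ_g[\Omega](p;I)&=\frac{\Omega_{g-1}(p,\bar p,I)
+\sum\Omega_{g_1}(p,I_1)\,\Omega_{g_2}(\bar p,I_2)}{dx(p)^2}.
\end{align*}
The family satisfies the \emph{loop equations} at a zero of $dx$ if all these
expressions are holomorphic in $p$ at that point, whenever the points of $I$ are
different from it. We use the following general property of \eqref{eqn:TR}. It
requires only that the zeros of $dx$ are simple and that $dy$ is holomorphic and
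nonzero there.

\begin{theorem}[{\cite{EO07}; see \cite[\S2.2]{BS}}]\label{thm:loop}
For $2g-2+n>0$ the form $\omega_{g,n}$ is symmetric and has poles only at $P_0$
and $P_1$. The family $\omega$ satisfies the loop equations at both points.
\end{theorem}

\subsection{Admissible families on two pairs of pants}

Let $\Sigma=\bP^1$ be the curve with $q=0$. We call its coordinate $u$ instead of
$U$, and keep the names $x,y,s,t$. Thus
\[
s=u(1+u)^f,\qquad t=u^{-1}(1+1/u)^{-f/\nu},\qquad
dx=\frac{1+\nu u}{u(1+u)}\,du .
\]
Also $y=\log(1+u)$ for $|u|<1$, and $y=\nu^{-1}\log(1+1/u)$ for $|u|>1$. Put
$B=du_1du_2/(u_1-u_2)^2$. Take two copies $\Sigma_0,\Sigma_1$ of $\Sigma$, and let
$S$ be their disjoint union with the points $a$ and $\infty$ removed from each.

\begin{definition}
A family $(\Omega_{g,n})_{g\ge0,n\ge1}$ of formal power series in $q$, whose
coefficients are $n$-differentials on $S^n$, is \emph{admissible} if the following
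hold.
\begin{enumerate}
\item[(A1)] The constant term of $\Omega_{0,1}$ is $y\,dx$. The constant term of
$\Omega_{0,2}$ is $B$ for two points on the same copy, and $0$ otherwise. All
other coefficients in the family are holomorphic on $S^n$.
\item[(A2)] The loop equations hold, order by order in $q$, at both copies of $a$.
\item[(A3)] For $m\ge1$, $\alpha\in\{0,1\}$ and any fixed tuple $I$ of points of
$S$,
\[
\Res_{p=\infty\in\Sigma_\alpha}t^m\,\Omega_g(p,I)
=-q^m\Res_{p=\infty\in\Sigma_{1-\alpha}}t^{-m}\,\Omega_g(p,I).
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:unique}
There is at most one admissible family.
\end{proposition}

\begin{proof}
Suppose two admissible families differ. Let $q^k$ be the lowest order at which
they do. Among the pairs $(g,n)$ where they differ at this order, choose one with
$2g+n$ minimal. Fix the last $n-1$ points and write the difference of the
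coefficients of $q^k$ as $\phi(p)\,dx$, with $p$ on either copy of $\Sigma$.

By (A1) this form is holomorphic away from $a$ and $\infty$. The right side of
(A3) involves only orders below $k$, so $\phi\,dx$ has at most a simple pole at
$\infty$. By (A2) and minimality, the functions
\[
\phi(p)+\phi(\bar p)\qquad\text{and}\qquad y(p)\phi(\bar p)+y(\bar p)\phi(p)
\]
are holomorphic at $a$. Hence so is $(y(p)-y(\bar p))\phi(p)$. Both
$y(p)-y(\bar p)$ and $dx$ have a simple zero at $a$, so $\phi\,dx$ is holomorphic
there. A $1$-form on $\bP^1$ with at most one simple pole and no other
singularity is zero. This is a contradiction.
\end{proof}

\subsection{The Eynard--Orantin forms are admissible}

We compare $\Sigma$ with $\overline C_q$ by a map that preserves $x$. Let
$U=\kappa(u,q)$ be the solution of
\begin{equation}\label{eqn:flow}
\frac{\partial\kappa}{\partial q}
=\frac{f\kappa^2(1+\kappa)}{(1+\kappa)(1+q\kappa)+f(1-q)\kappa},
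\qquad\kappa(u,0)=u.
\end{equation}
The right side is $-\partial_qx/\partial_Ux$, so $\kappa$ preserves $x$, $s$ and
$t$. Near any compact subset of $\bC\setminus\{a\}$, it is holomorphic in $(u,q)$
for small $q$. Map $\Sigma_0$ to $\overline C_q$ by $\kappa$, and $\Sigma_1$ by
$\iota\circ\kappa$. Let $\widetilde\omega_{g,n}$ be the pullback of
$\omega_{g,n}$.

\begin{proposition}\label{prop:EO}
The forms $\widetilde\omega_{g,n}$ are holomorphic in $q$ at $q=0$, and their
Taylor series form an admissible family.
\end{proposition}

\begin{proof}
(A1). Use the two charts $U$ and $U\circ\iota$ on $\overline C_q$. In each chart
one zero of $dx$ tends to $a$, and $\omega_{0,1}$ is given by the same formula. The
form $\omega_{0,2}$ is $dU_1dU_2/(U_1-U_2)^2$ within a chart and
$-q\,dU_1dU_2/(1-qU_1U_2)^2$ between the charts. Write the residues in
\eqref{eqn:TR} as integrals over a fixed small circle around $a$ in each chart. On
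this circle $\bar p$ and the kernel are holomorphic in $q$ at $0$. By induction,
for $2g-2+n>0$ the form $\omega_{g,n}$ is jointly holomorphic in $q$ near $0$ and
in chart coordinates different from $a$. The same then holds for
$\widetilde\omega_{g,n}$.

For the unstable forms, with all points on one copy,
\[
\widetilde\omega_{0,1}=y\,dx-\frac1f\log\frac{\kappa}{u}\,dx,\qquad
\widetilde\omega_{0,2}=B+d_1d_2\log\frac{\kappa(u_1,q)-\kappa(u_2,q)}{u_1-u_2}.
\]
The first formula holds because $\kappa$ preserves $Ue^{fy}$. The arguments of both
logarithms are holomorphic and equal to $1+O(q)$. By \eqref{eqn:flow} we have
$\kappa/u=1$ at $u=0$ and at $u=-1$, which cancels the finite poles of $dx$.

(A2). Fix $I$ and a small closed disk centered at $x(a)$. For small $q$, the
function $x$ maps a neighborhood of $P_0$ two-to-one onto this disk. By Theorem
\ref{thm:loop}, each of $\cL_g[\omega]$ and $\cQ_g[\omega]$ is a holomorphic
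function $r(x,q)$ of $x$ on the disk. On the boundary circle $r$ is holomorphic in
$q$ at $0$, so by Cauchy's formula it is jointly holomorphic inside. Since $\kappa$
preserves $x$, the corresponding expression for $\widetilde\omega$ is $r(x(u),q)$.
Its Taylor coefficients in $q$ are holomorphic at $u=a$. The same argument applies
in the other chart.

(A3). Compute both residues on a circle $|u|=R>1$ that encloses the points of $I$.
For small $q$ the two circles map to core circles of the neck with opposite
orientations, and $\omega_g(p,I)$ has no pole between them. The identity now follows
from $t\circ\iota=q/t$.
\end{proof}

\section{Hodge integrals on a pair of pants}\label{sec:vertex}

The vector field $\partial=d/dx=\frac{u(1+u)}{1+\nu u}\frac{d}{du}$ on $\Sigma$ has
its only pole at $a$. So do the rational functions
\[
\xi_0=\frac{u}{1+\nu u},\qquad\xi_k=\partial^k\xi_0 .
\]
Note that $\partial y=\xi_0$ for $|u|<1$, and $\partial y=\xi_0-1/\nu$ for $|u|>1$.
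Define $\theta_{0,1}=y\,dx$, $\theta_{0,2}=B$, and for $2g-2+n>0$
\[
\theta_{g,n}=(-1)^g(f\nu)^{n-1}\int_{\Mbar_{g,n}}\Lambda_g
\prod_{i=1}^n\sum_{k\ge0}\psi_i^k\,d\xi_k(u_i).
\]

\subsection{Expansions at the punctures}

A \emph{mode} is one of the following functionals on $1$-forms. We attach two
numbers $\beta$ and $z$ to each mode:
\begin{align*}
\sA_w&=\frac1w\Res_{u=0}s^{-w}, & (\beta,z)&=(c_w,\,1/w), & w&\ge1,\\
\sE_m&=\frac1m\Res_{u=\infty}t^{-m}, & (\beta,z)&=(b_m,\,-\nu/m), & m&\ge1.
\end{align*}

\begin{proposition}\label{prop:modes}
Let $\ell_i$ be a mode acting on the $i$-th variable, with numbers $(\beta_i,z_i)$.
Unless $(g,n)=(0,2)$ and $z_1+z_2=0$, we have, in any order of the residues,
\[
\ell_1\cdots\ell_n\,\theta_{g,n}=\beta_1\cdots\beta_n\,\cV_g(z_1,\dots,z_n).
\]
\end{proposition}

\begin{proof}
First, $\sA_w(dy)=\frac1w\binom{-fw-1}{w-1}=c_w$. The same computation in the
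coordinate $1/u$, with $-f/\nu$ in place of $f$, gives $\sE_m(dy)=b_m$. Integration
by parts gives $\ell(\phi\,dx)=z\,\ell(d\phi)$ for every mode. Hence
\[
\ell(y\,dx)=\beta z,\qquad\ell(d\xi_k)=\beta z^{-k-1}.
\]
This proves all cases except $(0,2)$. For that case write
$\partial=\nu^{-1}(u+f\xi_0)\,d/du$, which gives
\[
(\partial_1+\partial_2)\log(u_1-u_2)
=\frac1\nu+\frac f\nu\bigl(1-\nu\xi_0(u_1)\bigr)\bigl(1-\nu\xi_0(u_2)\bigr).
\]
Applying $\ell_1\ell_2\,d_1d_2$, we get
$(z_1^{-1}+z_2^{-1})\,\ell_1\ell_2B=f\nu\beta_1\beta_2/(z_1z_2)$, as required.
\end{proof}

\subsection{Loop equations for Hodge integrals}

\begin{proposition}\label{prop:vertex}
The family $\theta$ satisfies the loop equations at $a$.
\end{proposition}

\begin{proof}
We divide all forms by $\prod_idx_i$ and write $h_{g,n}=\theta_{g,n}/\prod_idx_i$.
Call a meromorphic germ $\phi$ at $a$ \emph{balanced} if $\phi(p)+\phi(\bar p)$ is
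holomorphic. This sum is then a holomorphic function of $x$, so $\partial\phi$ is
balanced too. A germ with at most a simple pole is balanced. It follows that every
$h_{g,n}$ is balanced in each variable, which proves the equations for $\cL_g$.

Now consider $\cQ_g[\theta](p;I)$ with $|I|=n-1$. If $2g-2+n\le0$, it is invariant
under $p\mapsto\bar p$ and has at most a simple pole, so it is holomorphic. Assume
$2g-2+n>0$. The polar part is rational in the points of $I$, so we may take them
generic in the disk $|u|<1$.

Put $h^\circ_{g,n}=h_{g,n}-\delta_{g,0}\delta_{n,2}\,s_1s_2/(s_1-s_2)^2$. By
Proposition \ref{prop:modes}, which holds for all real $f>0$, its Taylor series at
the origin is $\sum_wH_g(w)\prod_iw_is_i^{w_i}$. Multiplying Theorem \ref{thm:cj} by
$\prod_iw_is_i^{w_i}$ and summing gives
\begin{equation}\label{eqn:cj}
-2\,\frac{\partial h_{g,n}}{\partial f}\Big|_{s}
=\sum_{i=1}^n\partial_iK_g(u_i;u_{\hat\imath}),
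\end{equation}
where
\[
K_g(p;I)=h^\circ_{g-1}(p,p,I)+\sum h_{g_1}(p,I_1)\,h_{g_2}(p,I_2).
\]
To see this, note that the first line of Theorem \ref{thm:cj} gives the right side
of \eqref{eqn:cj} with $h^\circ$ in place of every $h$. Since
$\sum_{k+l=w,\;k,l\ge1}s_i^ks_j^l=(s_js_i^w-s_is_j^w)/(s_i-s_j)$, the second line
gives
\[
2\sum_{i\ne j}\partial_i\Bigl(\frac{s_is_j}{(s_i-s_j)^2}\,
h^\circ_g(u_{\hat\jmath})\Bigr).
\]
These terms restore $h_{0,2}$ in the products. For $(g,n)=(0,3)$ one also needs the
term $2\partial_1\partial_2\partial_3\sum_i\prod_{j\ne i}s_j/(s_i-s_j)$. It is zero,
because the sum equals $1$ by Lagrange interpolation.

From $s=(e^y-1)e^{fy}$ we get $\partial y/\partial f|_s=-y\xi_0$. Hence
$\partial\xi_k/\partial f|_s=-\partial^{k+1}(y\xi_0)$, which is balanced. Both sides
of \eqref{eqn:cj} are therefore meromorphic on the polydisk $|u_i|<1$, the identity
holds there, and its left side is balanced in $u_1$. The terms with $i\ne1$ on the
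right are also balanced in $u_1$, since $u_1$ occupies a single argument in each
product. So $\partial_1K_g(u_1;I)$ is balanced. A meromorphic function of $x$ with
holomorphic derivative is holomorphic, so $K_g(p;I)$ is balanced as well.

Finally, for $(g,n)\ne(1,1)$,
\begin{multline*}
K_g(p;I)+K_g(\bar p;I)+2\cQ_g[\theta](p;I)\\
=\sum_{p',p''\in\{p,\bar p\}}h_{g-1}(p',p'',I)
+\sum\cL_{g_1}[\theta](p;I_1)\,\cL_{g_2}[\theta](p;I_2).
\end{multline*}
The first sum is a combination of products of the functions
$\xi_k(p)+\xi_k(\bar p)$, so the right side is holomorphic at $a$. For
$(g,n)=(1,1)$ the left side is instead the value at $u_1=u_2=u(p)$ of
\[
\partial_1\partial_2\log
\frac{(u_1-u_2)(u_1-\bar u_2)(\bar u_1-u_2)(\bar u_1-\bar u_2)}{(s_1-s_2)^2},
\]
where bars denote the local involution. In a coordinate $\zeta$ with
$s=s(a)+\zeta^2$, the four factors are units times $\pm\zeta_1\pm\zeta_2$. The
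fraction is thus a nonvanishing holomorphic function of $(s_1,s_2)$, and the
expression is again holomorphic. In both cases $\cQ_g[\theta]$ is holomorphic at
$a$.
\end{proof}

\section{Mirror symmetry by sewing}\label{sec:mirror}

\subsection{Sewing the two pairs of pants}

For $p_1,\dots,p_n\in S$ define
\begin{equation}\label{eqn:sewn}
\Theta_g(p_1,\dots,p_n)=\sum_\Gamma\frac{\prod_e(-m_eq^{m_e})}{|\Aut\Gamma|}
\prod_v\Bigl(\prod_{e\ni v}\sE_{m_e}\Bigr)\theta_{g_v,n_v}.
\end{equation}
The sum runs over the graphs of type $(g,n)$ in which the $i$-th leg is at a vertex
of color $\alpha$ if $p_i\in\Sigma_\alpha$. The form $\theta_{g_v,n_v}$ has one
variable for each leg and each edge at $v$. A leg variable is set to $p_i$, and an
edge variable is removed by the mode $\sE_{m_e}$.

\begin{proposition}\label{prop:sewn}
The family $\Theta$ is admissible.
\end{proposition}

\begin{proof}
Call a vertex a \emph{connector} if it has genus $0$, one leg and one edge. If the
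edge has degree $m$, the factor of this vertex is
\begin{equation}\label{eqn:connector}
\sE_mB=-\frac1m\,d\bigl((t^{-m})_+\bigr)
=t^{-m-1}dt+(\text{holomorphic at }\infty),
\end{equation}
where $(\ )_+$ is the polynomial part in $u$.

(A1). A graph without edges contributes $\theta_{g,n}$. In any other graph each leg
lies on a connector or on a vertex with $2g_v-2+n_v>0$. The factors of both kinds of
vertex are holomorphic on $S$.

(A2). The expression $\cL_g[\Theta]$ is obtained from \eqref{eqn:sewn} by putting
$\cL_{g_v}[\theta]$ at the vertex that carries $p$.

For $\cQ_g[\Theta]$, number the $r$ edges of each graph and replace
$1/|\Aut\Gamma|$ by $1/r!$. Then $\cQ_g[\Theta](p;I)$ is a sum over edge-numbered
graphs with legs $p,\bar p,I$. Such a graph is either connected of genus $g-1$, or
has two components of total genus $g$, one carrying $p$ and the other $\bar p$. Join
these two legs into an edge and contract it; if it is a loop, raise the genus of its
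vertex by one. The result is a connected graph of genus $g$ with legs $I$ and a
marked vertex $v$. The graphs that give a fixed marked graph correspond exactly to
the terms of $\cQ_{g_v}[\theta]$ in the variables at $v$. So $\cQ_g[\Theta]$ is a sum
over marked graphs, with the same weights as before except that $\cQ_{g_v}[\theta]$
stands at the marked vertex.

In both cases $p$ occurs in just one factor, and this factor is holomorphic at $a$
by Proposition \ref{prop:vertex}. The modes $\sE_m$ preserve this property, because
they are integrals in the other variables over circles far from $a$.

(A3). Every term of \eqref{eqn:sewn} is holomorphic at $p=\infty$ unless the leg $p$
lies on a connector. By \eqref{eqn:connector}, the functional $\Res_\infty t^m$ sends
the factor of that connector to $1$ if its edge has degree $m$, and to $0$ otherwise.
Delete the connector and turn its edge into the leg $p$. This is a bijection onto the
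graphs in which the leg $p$ has the other color, and it preserves automorphism
groups. The former edge now contributes
$-mq^m\sE_m=-q^m\Res_\infty t^{-m}$, acting on $p$. This is (A3).
\end{proof}

\subsection{Matching the open potentials}

\begin{theorem}\label{thm:coeff}
For all $g\ge0$, $n\ge1$ and $w_1,\dots,w_n\ge1$,
\[
[s_1^{w_1}\cdots s_n^{w_n}]\,W_{g,n}
=(-1)^{g-1+n}\prod_{i=1}^nc_{w_i}\cdot
\sum_{d\ge0}q^dG_{g,d}\Bigl(\frac1Q;\frac1{w_1},\dots,\frac1{w_n}\Bigr).
\]
\end{theorem}

\begin{proof}
Propositions \ref{prop:unique}, \ref{prop:EO} and \ref{prop:sewn} give
$\widetilde\omega=\Theta$. Since $\kappa$ preserves $s$, equation \eqref{eqn:Wcoeff}
shows that the left side is $\sA_{w_1}\cdots\sA_{w_n}\Theta_{g,n}$, with all points
on $\Sigma_0$. We compare this with \eqref{eqn:loc} graph by graph.

A vertex of color $1$ carries only modes with $z<0$, so Proposition \ref{prop:modes}
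applies to it and produces a factor $b_{m_e}$ for each of its edges. If some
$b_{m_e}$ is zero, the graph therefore contributes zero to both sums. Otherwise
\eqref{eqn:resonance} gives $1/w_i-\nu/m_e\ne0$ for all $i$ and $e$, and Proposition
\ref{prop:modes} applies at every vertex. The graph then contributes $\prod_ic_{w_i}$
times its term in \eqref{eqn:loc} at $z_i=1/w_i$.
\end{proof}

\begin{theorem}[Mirror symmetry for $L_{P,Q}$]
Put $\tau_1=\log q$ and $X_i=\eta_i^Q$. For all $g\ge0$ and $n\ge1$, including the
disk and the annulus,
\[
F_{g,n}=(-1)^{g-1+n}Q^n\,\fh\cdot W_{g,n}.
\]
\end{theorem}

\begin{proof}
By \eqref{eqn:disk} and $X=(-1)^Ps^Q$, we have $D(\mu)X^\mu=c_{Q\mu}s^{Q\mu}$. By
homogeneity,
\[
G_{g,d}\Bigl(1;\frac1{\mu_1},\dots,\frac1{\mu_n}\Bigr)
=Q^nG_{g,d}\Bigl(\frac1Q;\frac1{Q\mu_1},\dots,\frac1{Q\mu_n}\Bigr).
\]
Substitute both identities into \eqref{eqn:F} and apply Theorem \ref{thm:coeff} with
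$w_i=Q\mu_i$. These are exactly the exponents that $\fh$ keeps.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADKMV} M. Aganagic, R. Dijkgraaf, A. Klemm, M. Mari\~no, C. Vafa,
\emph{Topological strings and integrable hierarchies},
Comm. Math. Phys. 261 (2006).

\bibitem{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian,
S. Shadrin, \emph{Symplectic duality via log topological recursion},
Commun. Number Theory Phys. 18 (2024).

\bibitem{BEO} G. Borot, B. Eynard, N. Orantin,
\emph{Abstract loop equations, topological recursion and new applications},
Commun. Number Theory Phys. 9 (2015).

\bibitem{BS} G. Borot, S. Shadrin,
\emph{Blobbed topological recursion: properties and applications},
Math. Proc. Cambridge Philos. Soc. 162 (2017); arXiv:1502.00981.

\bibitem{BSu} V. Bouchard, P. Su{\l}kowski,
\emph{Topological recursion and mirror curves}, arXiv:1105.2052.

\bibitem{BEM} A. Brini, B. Eynard, M. Mari\~no,
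\emph{Torus knots and mirror symmetry},
Ann. Henri Poincar\'e 13 (2012); arXiv:1105.2012.

\bibitem{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin,
\emph{Topological recursion for Kadomtsev--Petviashvili tau functions of
hypergeometric type}, J. Lond. Math. Soc. 109 (2024).

\bibitem{Ch} L. Chen,
\emph{Bouchard--Klemm--Mari\~no--Pasquetti conjecture for $\bC^3$},
arXiv:0910.3739.

\bibitem{DSV} D.-E. Diaconescu, V. Shende, C. Vafa,
\emph{Large $N$ duality, Lagrangian cycles, and algebraic knots},
Comm. Math. Phys. 319 (2013).

\bibitem{DKOSS} P. Dunin-Barkowski, M. Kazarian, N. Orantin, S. Shadrin, L. Spitz,
\emph{Polynomiality of Hurwitz numbers, Bouchard--Mari\~no conjecture, and a new
proof of the ELSV formula}, Adv. Math. 279 (2015).

\bibitem{DKPSS} P. Dunin-Barkowski, M. Kazarian, A. Popolitov, S. Shadrin,
A. Sleptsov, \emph{Topological recursion for the extended Ooguri--Vafa partition
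function of colored HOMFLY-PT polynomials of torus knots}, arXiv:2010.11021.

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz,
\emph{Identification of the Givental formula with the spectral curve topological
recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem{EMS} B. Eynard, M. Mulase, B. Safnuk,
\emph{The Laplace transform of the cut-and-join equation and the
Bouchard--Mari\~no conjecture on Hurwitz numbers}, Publ. RIMS 47 (2011).

\bibitem{EO07} B. Eynard, N. Orantin,
\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. 1 (2007).

\bibitem{EO15} B. Eynard, N. Orantin,
\emph{Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds
by topological recursion, a proof of the BKMP conjecture},
Comm. Math. Phys. 337 (2015); arXiv:1205.1103.

\bibitem{FCCZ} B. Fang, J. Chen, L. Chen, Z. Zong,
\emph{Conifold gap theorem for topological recursion}, arXiv:2608.11960.

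\bibitem{FLYZ25} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong,
\emph{Remodeling conjecture with descendants}, arXiv:2504.15696.

\bibitem{FLYZ26} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong,
\emph{All-genus open mirror symmetry for toric Calabi--Yau 3-orbifolds with
multiple branes}, arXiv:2609.12955.

\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong,
\emph{On the remodeling conjecture for toric Calabi--Yau 3-orbifolds},
J. Amer. Math. Soc. 33 (2020).

\bibitem{FZ} B. Fang, Z. Zong,
\emph{Topological recursion for the conifold transition of a torus knot},
arXiv:1607.01208.

\bibitem{Gi} A. Givental,
\emph{Semisimple Frobenius structures at higher genus},
Int. Math. Res. Not. 2001, no. 23.

\bibitem{GV} R. Gopakumar, C. Vafa,
\emph{On the gauge theory/geometry correspondence},
Adv. Theor. Math. Phys. 3 (1999).

\bibitem{GP} T. Graber, R. Pandharipande,
\emph{Localization of virtual classes}, Invent. Math. 135 (1999).

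\bibitem{HS} A. Hock, S. Shadrin,
\emph{Augmentation curve for torus knots}, arXiv:2610.21585.

\bibitem{KS} M. Kontsevich, Y. Soibelman,
\emph{Airy structures and symplectic geometry of topological recursion},
arXiv:1701.09137.

\bibitem{LLZ} C.-C. M. Liu, K. Liu, J. Zhou,
\emph{A proof of a conjecture of Mari\~no--Vafa on Hodge integrals},
J. Differential Geom. 65 (2003); arXiv:math/0306434.

\bibitem{LS} C.-C. M. Liu, A. Sheshmani,
\emph{Equivariant Gromov--Witten invariants of algebraic GKM manifolds},
SIGMA 13 (2017), 048.

\bibitem{OV} H. Ooguri, C. Vafa,
\emph{Knot invariants and topological strings}, Nuclear Phys. B 577 (2000).

\bibitem{Wi} E. Witten,
\emph{Quantum field theory and the Jones polynomial},
Comm. Math. Phys. 121 (1989).

\bibitem{YZ} J. Yu, Z. Zong,
\emph{Torus knots in lens spaces, open Gromov--Witten invariants, and topological
recursion}, arXiv:2306.05326.

\bibitem{Zh} J. Zhou,
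\emph{Local mirror symmetry for one-legged topological vertex}, arXiv:0910.4320.

\end{thebibliography}

\end{document}
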